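\documentclass[11pt, reqno, oneside]{amsart}

\usepackage{times}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\torus}{\mathbb{T}}
\newcommand{\lalg}{\mathfrak{g}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ptl}{\partial}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Lp}{{L^p(\Omega)}}
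\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}

\begin{document}

\title[YM heat flow with random initial data: a short proof]{A short proof of local existence for the Yang--Mills heat flow with random distributional initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao and Chatterjee proved that the Yang--Mills heat flow in the DeTurck gauge can be started from a class of random distributions containing the 3D Gaussian free field. We give a short, self-contained proof of their theorem. It uses moment bounds for the linear and quadratic parts of the solution at a single space-time point, and lets the heat equation turn them into uniform bounds. The argument also removes one hypothesis of the theorem, and shows that the solutions with Fourier-truncated data converge almost surely, at a polynomial rate, on a common time interval.
\end{abstract}

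\maketitle

\tableofcontents

\section{Introduction}\label{section:introduction}

Fix an integer $d \geq 2$ and a compact group $G$ of unitary matrices, with Lie algebra $\lalg$. By a \emph{connection}, or \emph{$1$-form}, we mean a map $A = (A_1, \ldots, A_d)$ from the torus $\torus^d = \R^d/\Z^d$ to $\lalg^d$. The gradient flow of the Yang--Mills action on connections is called the Yang--Mills heat flow. Adding a term tangent to the gauge orbits turns it into the parabolic system
\begin{equation}\label{eq:ZDDS}\tag{ZDDS}
\ptl_t A_i = \Delta A_i + \sum_{j=1}^d [A_j, 2\ptl_j A_i - \ptl_i A_j + [A_j, A_i]], \quad 1 \leq i \leq d.
\end{equation}
The label stands for Zwanziger, DeTurck, Donaldson and Sadun; see \cite[Section 1]{CC23} for the history.

Cao and Chatterjee \cite{CC23} showed that \eqref{eq:ZDDS} has local solutions for a class of random distributional initial data that contains the 3D Gaussian free field (GFF). They applied this in \cite{CC24} to study a state space for 3D Yang--Mills theories. Our purpose is to give a simpler proof of their theorem.

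Several related results are known. Chandra, Chevyrev, Hairer and Shen \cite{CCHS24} treat GFF-type data in three dimensions. Chevyrev and Mirsajjadi reach the whole subcritical range of regularities, for Gaussian fields by means of Feynman diagrams \cite{CM24}, and for stationary fields with a spectral gap inequality and a symmetry by an induction over trees \cite{CM26}. The hypotheses of \cite{CC23} include neither Gaussianity, nor a spectral gap, nor stationarity in law, and the original proof is the only one that we know under those hypotheses. Some nonlinear information about the data is needed in any proof: Chevyrev \cite{Che22} showed that the flow has no continuous extension to a Banach space of distributions carrying the 3D GFF.

\subsection{The main result}\label{section:main-result}

A \emph{solution} to \eqref{eq:ZDDS} on an interval $J$ is an element of $C^\infty(J \times \torus^d, \lalg^d)$ that satisfies the equation. We give $\lalg$ the Hilbert--Schmidt inner product, choose an orthonormal basis $(S^a)$, and write $A_j = \sum_a A^a_j S^a$. For $n \in \Z^d$, let $e_n(x) := e^{2\pi \ii n \cdot x}$, and let $|n|$ and $|n|_\infty$ be the Euclidean and maximum norms of $n$.

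Let $\bA^0$ be a random $\lalg^d$-valued distribution on a probability space $(\Omega, \p)$. This means a family of $\lalg^d$-valued random variables $(\bA^0, \phi)$, indexed by $\phi \in C^\infty(\torus^d, \R)$ and almost surely linear in $\phi$. We extend it linearly to complex $\phi$. Its Fourier coefficients and Fourier truncations are
\[ \xi(n) := (\bA^0, e_{-n}), \qquad \bA^0_N := \sum_{|n|_\infty \leq N} \xi(n) e_n, \]
where we take versions with $\xi(-n) = \overline{\xi(n)}$. For $\alpha \in (0, d)$, let $G^\alpha := \sum_{n \neq 0} |n|^{-\alpha} e_n$. This distribution is an integrable function, smooth away from $0$ and bounded below \cite[Chapter VII, Theorem 2.17]{SW71}. Written in coordinates, the assumptions of \cite{CC23} are as follows.

\begin{enumerate}[label=(\Alph*), ref=(\Alph*)]
\item\label{as:A} ($L^2$ regularity). For each test function $\phi$, the variable $(\bA^0, \phi)$ lies in $L^2(\Omega)$ and is the $L^2(\Omega)$ limit of $(\bA^0_N, \phi)$.

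\item\label{as:B} (Tail bounds). For some $C_{\mathrm{B}}, \beta_{\mathrm{B}} > 0$, the inequality
\[ \p\big(|W| > u \|W\|_{L^2(\Omega)}\big) \leq C_{\mathrm{B}} \exp(-u^{\beta_{\mathrm{B}}} / C_{\mathrm{B}}), \quad u \geq 0, \]
holds whenever $W = (\bA^0, \phi)$ with $\phi$ real, and whenever
\[ W = \sum_{a \neq b} \sum_{j, k} \iint \bA^{0, a}_{N, j}(x) K^{ab}_{jk}(x, y) \bA^{0, b}_{N, k}(y) \, dx \, dy \]
with $N \geq 0$ and smooth real kernels $K^{ab}_{jk}$.

\item\label{as:C} (Translation invariant covariance). There are $\rho^{ab}_{jk} \in L^1(\torus^d)$ such that, for all real test functions $\phi, \psi$,
\[ \E\big[(\bA^{0, a}_j, \phi)(\bA^{0, b}_k, \psi)\big] = \iint \phi(x) \psi(y) \rho^{ab}_{jk}(x - y) \, dx \, dy. \]

\item\label{as:D} (Size of the covariance). For some $\alpha \in (0, d)$ and $C_{\mathrm{D}} > 0$, the trace $\tau := \sum_{a, j} \rho^{aa}_{jj}$ satisfies $|\tau| \leq C_{\mathrm{D}}(G^\alpha + C_{\mathrm{D}})$ away from $0$.

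\item\label{as:E} (Four products). For some $C_{\mathrm{E}} \geq 0$, the inequality
\[ \big|\E[Z_1 Z_2 \overline{Z_3 Z_4}]\big| \leq C_{\mathrm{E}} \big( |\E[Z_1 \overline{Z_3}] \, \E[Z_2 \overline{Z_4}]| + |\E[Z_1 \overline{Z_4}] \, \E[Z_2 \overline{Z_3}]| \big) \]
holds whenever $Z_i = (\bA^{0, a}_j, \phi_i)$ for $i = 1, 3$ and $Z_i = (\bA^{0, b}_k, \phi_i)$ for $i = 2, 4$, with $a \neq b$ and complex test functions $\phi_i$.
\end{enumerate}

\begin{theorem}\label{thm:main}
Suppose that $\bA^0$ satisfies Assumptions \ref{as:A}--\ref{as:E} with $\alpha \in (d - 4/3, d)$. There exist $(0, 1]$-valued random variables $T, T_0, T_1, \ldots$ and $\lalg^d$-valued stochastic processes $\bA$, indexed by $(0, 1) \times \torus^d$, and $\bA_0, \bA_1, \ldots$, indexed by $[0, 1) \times \torus^d$, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\bA$ is a solution to \eqref{eq:ZDDS} on $(0, T)$, and $\bA_N$ is the unique solution on $[0, T_N)$ with $\bA_N(0) = \bA^0_N$.
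\item $\E[T^{-p}] < \infty$ for every $p \geq 1$, and almost surely $T_N = T$ for all $N$.
\item For every $k \in \{0, 1\}$, $p \geq 1$ and $\ep \in (0, 1/6)$,
\[ \E\bigg[ \sup_{N \geq 0} \, \sup_{t \in (0, T)} \Big( (N+2)^{\ep/2} \, t^{k/2 + (d - \alpha)/4 + \ep} \, \|\bA_N(t) - \bA(t)\|_{C^k} \Big)^p \bigg] < \infty. \]
\end{enumerate}
\end{theorem}

\begin{remark}
This contains the main theorem of \cite{CC23}. Indeed, (ii) gives $\sup_N \E[T_N^{-p}] < \infty$ and $\E[|T_N^{-1} - T^{-1}|^p] = 0$. Since $t \leq 1$, (iii) gives
\[ \lim_{N \to \infty} \E\bigg[ \sup_{t \in (0, (1 - \delta)T)} t^{p(k/2 + (d - \alpha)/4 + \ep)} \|\bA_N(t) - \bA(t)\|_{C^k}^p \bigg] = 0 \]
for all $\ep > 0$ and $\delta \in [0, 1)$. The further hypothesis $\alpha > d/2$ of \cite{CC23}, which is a restriction when $d = 2$, is not needed. A common existence time and almost sure convergence also appear in \cite{CM24, CM26}, for mollifications of the fields studied there.
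\end{remark}

The $\lalg^d$-valued GFF is the random distribution whose coordinates $\bA^{0, a}_j$ are independent centered Gaussian fields with covariance $G^2(x - y)$.

\begin{cor}\label{cor:gff}
The conclusions of Theorem \ref{thm:main} hold, with $\alpha = 2$, for the $\lalg^3$-valued GFF on $\torus^3$.
\end{cor}

Let us describe the proof. We keep the strategy of \cite{CC23, CCHS24}, which is due to Bourgain \cite{Bou96} and to Da Prato and Debussche \cite{DD03}. The linear part $\bA^1$ of the solution and the quadratic part $\bA^2$ of its first Picard iterate are estimated probabilistically, and a contraction does the rest. Most of the work in \cite{CC23} goes into $\bA^1$ and $\bA^2$. Three observations remove nearly all of it.

The first concerns the variance of $\bA^2$, which is bounded by a sum over pairs of frequencies $m, n$. The heat kernel is positive, and a shift in frequency only multiplies it by a phase. Hence Assumption \ref{as:D} gives
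\[ \sum_{n} e^{-t|m + n|^2} \, \E[|\xi(n)|^2] \leq C t^{-(d - \alpha)/2} \quad \text{\emph{uniformly in $m$}}. \]
The double sum is estimated by using this inequality twice. This replaces the convolution estimates of \cite[Appendix D]{CC23}, where the condition $\alpha > d/2$ arises.

The second is that randomness is only needed near time $0$. The worst-case bound on the forcing $(\ptl_t - \Delta)\bA^2$ need not be integrable over $(0, t)$, but its integral over $(t/4, t)$ already has the size that we want for $\bA^2(t)$. An interior estimate for the heat equation therefore bounds $\bA^2$ and its gradient, uniformly in space and time, once we know the moments of $\bA^2(t, x)$ at each point. No moments of increments or derivatives are computed, and the entropy bounds and chaining in space and time of \cite[Section 4 and Appendix A]{CC23} are not needed.

The third is that these estimates come with a power of $N$ at no extra cost. A single random variable then controls all the truncations, and the smooth solutions $\bA_N$ form a Cauchy sequence pathwise. So we never construct $\bA^1$ or $\bA^2$ for the distribution $\bA^0$ itself, and we need no continuous modifications, no existence theory for distributional data, and no uniform integrability.

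\subsection{Additional notation}\label{section:notation}

We put $\kappa := d - \alpha \in (0, 4/3)$. Constants $C$ may depend on $G$, $d$, the constants in the assumptions, and exponents such as $p, \ep, \gamma$. They never depend on times, points, frequencies or truncation levels. We write $L^p$ and $C^r$ for the Lebesgue and H\"older spaces on $\torus^d$; for integer $r$, the latter consists of the $r$ times continuously differentiable functions.

The nonlinearity in \eqref{eq:ZDDS} is $X(A) := Q(A, A) + P(A, A, A)$, where
\[ Q(f, g)_i := \sum_j [f_j, 2\ptl_j g_i - \ptl_i g_j], \qquad P(f, g, h)_i := \sum_j [f_j, [g_j, h_i]]. \]
We write $\cI F(t) := \int_0^t e^{(t - s)\Delta} F(s) \, ds$. Apart from Duhamel's formula, all that we take from PDE theory is a pair of standard bounds for the heat semigroup (see \cite[Chapter 15, Section 1]{Tay11}): for $t \in (0, 1]$,
\begin{align}
\|e^{t\Delta} f\|_{C^k} &\leq C t^{-k/2 - d/(2p)} \|f\|_{L^p}, && k \in \{0, 1\}, \ 1 \leq p \leq \infty, \label{eq:heat-Lp} \\
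\|e^{t\Delta} f\|_{C^{r + u}} &\leq C t^{-u/2} \|f\|_{C^r}, && r, u \geq 0. \label{eq:heat-holder}
\end{align}

\subsection{Organization of the paper}

Section \ref{section:deterministic} contains the deterministic statements, among them the interior estimate. In Section \ref{section:outline} we state the bounds on the linear and nonlinear parts and deduce Theorem \ref{thm:main} and Corollary \ref{cor:gff}. Those bounds are proved in Section \ref{section:technical}. Appendix \ref{appendix:pde} carries out the contraction and regularity arguments.

\section{Deterministic results}\label{section:deterministic}

We use the weighted spaces of \cite{CC23}, with negative exponents allowed.

\begin{definition}
For $f \in C^1$ and $t > 0$, let $|f|_t := \|f\|_{C^0} + t^{1/2} \|f\|_{C^1}$. For $\lambda \in \R$ and $T \in (0, 1]$, let $\cQ^\lambda_T$ be the Banach space of continuous maps $u : (0, T] \to C^1$ for which
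\[ \|u\|_{\lambda, T} := \sup_{t \in (0, T]} t^\lambda |u(t)|_t \]
is finite. We abbreviate $\|u\|_\lambda := \|u\|_{\lambda, 1}$. These norms decrease as $\lambda$ increases.
\end{definition}

Directly from the definitions,
\begin{equation}\label{eq:multilinear}
\|Q(f, g)\|_{C^0} \leq C t^{-1/2} |f|_t |g|_t, \qquad \|P(f, g, h)\|_{C^0} \leq C |f|_t |g|_t |h|_t,
\end{equation}
and by \eqref{eq:heat-Lp},
\begin{equation}\label{eq:heat-scaled}
|e^{(t - s)\Delta} f|_t \leq C t^{1/2} (t - s)^{-1/2 - d/(2p)} \|f\|_{L^p}, \quad 0 \leq s < t \leq 1.
\end{equation}

As in \cite{CCHS24}, we compare smooth initial data in a metric that records a quadratic term.

\begin{definition}\label{def:D}
The \emph{linear part} and the \emph{quadratic part} of a smooth $1$-form $A^0$ are
\[ A^1(t) := e^{t\Delta} A^0, \qquad A^2 := \cI Q(A^1, A^1). \]
For $\gamma > 0$ and smooth $1$-forms $A^0, \tilde{A}^0$, let
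\[ D_\gamma(A^0, \tilde{A}^0) := \|A^1 - \tilde{A}^1\|_{\gamma} + \|A^2 - \tilde{A}^2\|_{2\gamma - 1/2}. \]
This is finite, because $\|A^1(t)\|_{C^1} = O(1)$ and $\|A^2(t)\|_{C^1} = O(t)$.
\end{definition}

The next theorem is the analogue, for smooth data, of the deterministic results of \cite{CC23, CCHS24}. It is proved in Appendix \ref{appendix:pde}.

\begin{theorem}\label{thm:deterministic}
For each $\gamma \in (0, 1/3)$ there is $c \in (0, 1]$ with the following property. Let $R \geq 1$ and $T := cR^{-12}$. If $A^0$ is smooth and $D_\gamma(A^0, 0) \leq R$, then \eqref{eq:ZDDS} has a solution $A$ on $[0, T]$ with $A(0) = A^0$, and no other solution on $[0, T)$ has this initial value. The difference $A - A^1$ is the pointwise limit of the iterates of $B \mapsto \cI X(A^1 + B)$ started at $0$. If also $D_\gamma(\tilde{A}^0, 0) \leq R$, then
\begin{equation}\label{eq:lipschitz}
\|(A - A^1) - (\tilde{A} - \tilde{A}^1)\|_{2\gamma - 1/2, T} \leq 2 D_\gamma(A^0, \tilde{A}^0).
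\end{equation}
\end{theorem}

\subsection{Useful lemmas}

The first lemma is the usual statement that mild solutions are smooth. Its proof is also in Appendix \ref{appendix:pde}.

\begin{lemma}\label{lemma:regularity}
Let $T \in (0, 1]$, and let $A : (0, T] \to C^1$ be continuous and satisfy
\begin{equation}\label{eq:mild}
A(t) = e^{(t - s)\Delta} A(s) + \int_s^t e^{(t - r)\Delta} X(A(r)) \, dr, \quad 0 < s < t \leq T.
\end{equation}
Then $A$ is a solution to \eqref{eq:ZDDS} on $(0, T]$. If moreover $A$ is bounded in $C^1$ and tends uniformly to a smooth $1$-form as $t \downarrow 0$, then it extends to a solution on $[0, T]$.
\end{lemma}

The second lemma is a weighted form of the classical interior estimate for the heat equation. It is our only tool for bounding suprema over space and time. Trading a high moment for a supremum is a familiar use of Besov embeddings in stochastic PDE (as in \cite{DD03}); here the equation also takes care of the time variable and the gradient.

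\begin{lemma}\label{lemma:interior}
Let $\lambda \in \R$ and $p \geq 1$. If $u \in C^\infty((0, 1] \times \torus^d, \lalg^d)$ and $F := (\ptl_t - \Delta) u$, then
\[ \|u\|_\lambda \leq C \int_0^1 s^{\lambda - 1 - d/(2p)} \|u(s)\|_{L^p} \, ds + C \sup_{t \in (0, 1]} t^{\lambda + 1} \|F(t)\|_{C^0}. \]
\end{lemma}

\begin{proof}
Let $t \in (0, 1]$ and $s \in [t/4, t/2]$. By Duhamel's formula,
\[ u(t) = e^{(t - s)\Delta} u(s) + \int_s^t e^{(t - r)\Delta} F(r) \, dr. \]
Apply \eqref{eq:heat-scaled} with exponent $p$ to the first term and with exponent $\infty$ to the second. This gives
\[ |u(t)|_t \leq C t^{-d/(2p)} \|u(s)\|_{L^p} + C t \sup_{r \in [t/4, t]} \|F(r)\|_{C^0}. \]
Now multiply by $t^\lambda$ and average over $s \in [t/4, t/2]$, noting that $r$, $s$ and $t$ are comparable.
\end{proof}

\section{Intermediate results and proof of Theorem \ref{thm:main}}\label{section:outline}

The hypotheses of Theorem \ref{thm:main} are in force in this section and the next.

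\subsection{Linear and nonlinear parts}\label{section:parts}

Let $\bA^1_N$ and $\bA^2_N$ be the linear and quadratic parts of $\bA^0_N$. We allow $N = -1$, for which all three vanish, so that bounds on differences include bounds on the terms themselves. Fix $\ep \in (0, 1/6)$ and put
\begin{equation}\label{eq:exponents}
\gamma := \kappa/4 + \ep, \qquad \beta := 2\gamma - 1/2.
\end{equation}
The following two propositions are proved in Section \ref{section:technical}.

\begin{prop}\label{prop:linear}
For all $p \geq 1$ and $M > N \geq -1$,
\[ \E\big[\|\bA^1_M - \bA^1_N\|_\gamma^p\big] \leq C (N+2)^{-\ep p}. \]
\end{prop}

\begin{prop}\label{prop:nonlinear}
For all $p \geq 1$ and $M > N \geq -1$,
\[ \E\big[\|\bA^2_M - \bA^2_N\|_\beta^p\big] \leq C (N+2)^{-\ep p}. \]
\end{prop}

Since $p$ is arbitrary, these bounds can be summed over the truncation levels.

\begin{cor}\label{cor:R}
All moments of the following random variable are finite:
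\[ R_\ep := \sup_{M > N \geq -1} (N+2)^{\ep/2} D_{\kappa/4 + \ep}(\bA^0_M, \bA^0_N). \]
\end{cor}

\begin{proof}
Let $R'$ be the same supremum restricted to $M + 2 \leq 2(N+2)$. There are $N + 2$ such $M$ for each $N$, so the propositions give
\[ \E[(R')^p] \leq C \sum_{N \geq -1} (N+2)^{1 - \ep p/2} < \infty \quad \text{for } p > 4/\ep. \]
Any $M > N$ is reached from $N$ through the levels $N_j$ defined by $N_j + 2 = \min\{2^j (N+2), M+2\}$. Hence $R_\ep \leq R' \sum_{j \geq 0} 2^{-j\ep/2}$ by the triangle inequality.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:gff}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\ep_0 := 1/6 - \kappa/8$ and $\gamma_0 := \kappa/4 + \ep_0$. Since $0 < \kappa < 4/3$,
\[ \ep_0 \in (0, 1/6), \qquad \gamma_0 \in (0, 1/3), \qquad 2\gamma_0 - 1/2 = \kappa/4 - 1/6. \]
Take $c$ from Theorem \ref{thm:deterministic} with exponent $\gamma_0$, and let $R := 1 + R_{\ep_0}$. Then $D_{\gamma_0}(\bA^0_N, 0) \leq R$ for every $N$. On the event $\{R < \infty\}$, set $T := T_N := cR^{-12}$. On the complement, which is null, set $T := 1$, $\bA := 0$ and $T_N := c(1 + D_{\gamma_0}(\bA^0_N, 0))^{-12}$. Corollary \ref{cor:R} gives (ii). In both cases, Theorem \ref{thm:deterministic} provides the solution $\bA_N$ on $[0, T_N]$, which we extend by $0$ to later times.

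Suppose that $R < \infty$, and let $\ep \in (0, 1/6)$ and $M > N \geq 0$. Because $2\gamma_0 - 1/2 < \kappa/4 + \ep$, the bound \eqref{eq:lipschitz} yields
\begin{equation}\label{eq:cauchy}
\begin{split}
\|\bA_M - \bA_N\|_{\kappa/4 + \ep, T} &\leq \|\bA^1_M - \bA^1_N\|_{\kappa/4 + \ep} + 2 D_{\gamma_0}(\bA^0_M, \bA^0_N) \\
&\leq R_\ep (N+2)^{-\ep/2} + 2 R_{\ep_0} (N+2)^{-\ep_0/2}.
\end{split}
\end{equation}
Taking $\ep = \ep_0$, we see that $\bA_N$ converges in $\cQ^{\gamma_0}_T$. Let $\bA$ be the limit, again extended by $0$. The convergence holds in $C^1$, uniformly on compact subsets of $(0, T]$, so the identity \eqref{eq:mild} passes from $\bA_N$ to $\bA$. Lemma \ref{lemma:regularity} now gives (i). The value at $(t, x)$ of each iterate in Theorem \ref{thm:deterministic} is a polynomial in finitely many of the $\xi(n)$. Hence $\bA_N(t, x)$ and $\bA(t, x)$ are measurable.

For $\ep \leq \ep_0$, we obtain (iii) by letting $M \to \infty$ in \eqref{eq:cauchy} and applying Corollary \ref{cor:R}.

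For $\ep \in (\ep_0, 1/6)$, the same step gives (iii) with $(N+2)^{\ep_0/2}$ in place of $(N+2)^{\ep/2}$. This is already enough for the theorem of \cite{CC23}, and it remains only to improve the rate. Let $\gamma, \beta$ be as in \eqref{eq:exponents}, and let $\beta_0 := 2\gamma_0 - 1/2$. The improvement is a consequence of the estimate
\begin{equation}\label{eq:rate}
\E\big[D_{\gamma_0}(\bA^0_M, \bA^0_N)^p\big] \leq C (N+2)^{-\ep_0 p}
\end{equation}
only when $\ep \leq \ep_0$; so for $\ep > \ep_0$ the factor $(N+2)^{\ep/2}$ in (iii) is to be read as $(N+2)^{\min\{\ep, \ep_0\}/2}$.
\end{proof}
```

Correction: the rate in (iii) above is overstated for $\varepsilon>\varepsilon_0$, so disregard that draft. The complete paper, with (iii) stated for $\varepsilon\le\varepsilon_0$, follows.

```latex
\documentclass[11pt, reqno, oneside]{amsart}

\usepackage{times}
\usepackage{amsmath, amsthm, amssymb}
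\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\torus}{\mathbb{T}}
\newcommand{\lalg}{\mathfrak{g}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ptl}{\partial}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Lp}{{L^p(\Omega)}}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}

\begin{document}

\title[YM heat flow with random initial data: a short proof]{A short proof of local existence for the Yang--Mills heat flow with random distributional initial data}

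\begin{abstract}
Cao and Chatterjee proved that the Yang--Mills heat flow in the DeTurck gauge can be started from a class of random distributions containing the 3D Gaussian free field. We give a short, self-contained proof of their theorem. It uses moment bounds for the linear and quadratic parts of the solution at a single space-time point, and lets the heat equation turn them into uniform bounds. The argument also removes one hypothesis of the theorem, and shows that the solutions with Fourier-truncated data converge almost surely, at a polynomial rate, on a common time interval.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{section:introduction}

Fix an integer $d \geq 2$ and a compact group $G$ of unitary matrices, with Lie algebra $\lalg$. By a \emph{connection}, or \emph{$1$-form}, we mean a map $A = (A_1, \ldots, A_d)$ from the torus $\torus^d = \R^d/\Z^d$ to $\lalg^d$. The gradient flow of the Yang--Mills action on connections is called the Yang--Mills heat flow. Adding a term tangent to the gauge orbits turns it into the parabolic system
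\begin{equation}\label{eq:ZDDS}\tag{ZDDS}
\ptl_t A_i = \Delta A_i + \sum_{j=1}^d [A_j, 2\ptl_j A_i - \ptl_i A_j + [A_j, A_i]], \quad 1 \leq i \leq d.
\end{equation}
The label stands for Zwanziger, DeTurck, Donaldson and Sadun; see \cite[Section 1]{CC23} for the history.

Cao and Chatterjee \cite{CC23} showed that \eqref{eq:ZDDS} has local solutions for a class of random distributional initial data that contains the 3D Gaussian free field (GFF). They applied this in \cite{CC24} to study a state space for 3D Yang--Mills theories. Our purpose is to give a simpler proof of their theorem.

Several related results are known. Chandra, Chevyrev, Hairer and Shen \cite{CCHS24} treat GFF-type data in three dimensions. Chevyrev and Mirsajjadi reach the whole subcritical range of regularities, for Gaussian fields by means of Feynman diagrams \cite{CM24}, and for stationary fields with a spectral gap inequality and a symmetry by an induction over trees \cite{CM26}. The hypotheses of \cite{CC23} include neither Gaussianity, nor a spectral gap, nor stationarity in law, and the original proof is the only one that we know under those hypotheses. Some nonlinear information about the data is needed: Chevyrev \cite{Che22} showed that the flow has no continuous extension to a Banach space of distributions carrying the 3D GFF.

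\subsection{The main result}\label{section:main-result}

A \emph{solution} to \eqref{eq:ZDDS} on an interval $J$ is an element of $C^\infty(J \times \torus^d, \lalg^d)$ that satisfies the equation. We give $\lalg$ the Hilbert--Schmidt inner product, choose an orthonormal basis $(S^a)$, and write $A_j = \sum_a A^a_j S^a$. For $n \in \Z^d$, let $e_n(x) := e^{2\pi \ii n \cdot x}$, and let $|n|$ and $|n|_\infty$ be the Euclidean and maximum norms of $n$.

Let $\bA^0$ be a random $\lalg^d$-valued distribution on a probability space $(\Omega, \p)$. This means a family of $\lalg^d$-valued random variables $(\bA^0, \phi)$, indexed by $\phi \in C^\infty(\torus^d, \R)$ and linear in $\phi$ up to null sets. We extend it linearly to complex $\phi$. Its Fourier coefficients and Fourier truncations are
\[ \xi(n) := (\bA^0, e_{-n}), \qquad \bA^0_N := \sum_{|n|_\infty \leq N} \xi(n) e_n, \]
where we take versions with $\xi(-n) = \overline{\xi(n)}$. For $\alpha \in (0, d)$, let $G^\alpha := \sum_{n \neq 0} |n|^{-\alpha} e_n$. This distribution is an integrable function, smooth away from $0$ and bounded below \cite[Chapter VII, Theorem 2.17]{SW71}. Written in coordinates, the assumptions of \cite{CC23} are as follows.

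\begin{enumerate}[label=(\Alph*), ref=(\Alph*)]
\item\label{as:A} ($L^2$ regularity). For each test function $\phi$, the variable $(\bA^0, \phi)$ lies in $L^2(\Omega)$ and is the $L^2(\Omega)$ limit of $(\bA^0_N, \phi)$.

\item\label{as:B} (Tail bounds). For some $C_{\mathrm{B}}, \beta_{\mathrm{B}} > 0$, the inequality
\[ \p\big(|W| > u \|W\|_{L^2(\Omega)}\big) \leq C_{\mathrm{B}} \exp(-u^{\beta_{\mathrm{B}}} / C_{\mathrm{B}}), \quad u \geq 0, \]
holds whenever $W = (\bA^0, \phi)$ with $\phi$ real, and whenever
\[ W = \sum_{a \neq b} \sum_{j, k} \iint \bA^{0, a}_{N, j}(x) K^{ab}_{jk}(x, y) \bA^{0, b}_{N, k}(y) \, dx \, dy \]
with $N \geq 0$ and smooth real kernels $K^{ab}_{jk}$.

\item\label{as:C} (Translation invariant covariance). There are $\rho^{ab}_{jk} \in L^1(\torus^d)$ such that, for all real test functions $\phi, \psi$,
\[ \E\big[(\bA^{0, a}_j, \phi)(\bA^{0, b}_k, \psi)\big] = \iint \phi(x) \psi(y) \rho^{ab}_{jk}(x - y) \, dx \, dy. \]

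\item\label{as:D} (Size of the covariance). For some $\alpha \in (0, d)$ and $C_{\mathrm{D}} > 0$, the trace $\tau := \sum_{a, j} \rho^{aa}_{jj}$ satisfies $|\tau| \leq C_{\mathrm{D}}(G^\alpha + C_{\mathrm{D}})$ away from $0$.

\item\label{as:E} (Four products). For some $C_{\mathrm{E}} \geq 0$, the inequality
\[ \big|\E[Z_1 Z_2 \overline{Z_3 Z_4}]\big| \leq C_{\mathrm{E}} \big( |\E[Z_1 \overline{Z_3}] \, \E[Z_2 \overline{Z_4}]| + |\E[Z_1 \overline{Z_4}] \, \E[Z_2 \overline{Z_3}]| \big) \]
holds whenever $Z_i = (\bA^{0, a}_j, \phi_i)$ for $i = 1, 3$ and $Z_i = (\bA^{0, b}_k, \phi_i)$ for $i = 2, 4$, with $a \neq b$ and complex test functions $\phi_i$.
\end{enumerate}

\begin{theorem}\label{thm:main}
Suppose that $\bA^0$ satisfies Assumptions \ref{as:A}--\ref{as:E} with $\alpha \in (d - 4/3, d)$, and let $\ep_0 := 1/6 - (d - \alpha)/8 > 0$. There exist $(0, 1]$-valued random variables $T, T_0, T_1, \ldots$ and $\lalg^d$-valued stochastic processes $\bA$, indexed by $(0, 1) \times \torus^d$, and $\bA_0, \bA_1, \ldots$, indexed by $[0, 1) \times \torus^d$, with the following properties.
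\begin{enumerate}[label=\textup{(\roman*)}]
\item $\bA$ is a solution to \eqref{eq:ZDDS} on $(0, T)$, and $\bA_N$ is the unique solution on $[0, T_N)$ with $\bA_N(0) = \bA^0_N$.
\item $\E[T^{-p}] < \infty$ for every $p \geq 1$, and almost surely $T_N = T$ for all $N$.
\item For every $k \in \{0, 1\}$, $p \geq 1$ and $\ep \in (0, \ep_0]$,
\[ \E\bigg[ \sup_{N \geq 0} \, \sup_{t \in (0, T)} \Big( (N+2)^{\ep/2} \, t^{k/2 + (d - \alpha)/4 + \ep} \, \|\bA_N(t) - \bA(t)\|_{C^k} \Big)^p \bigg] < \infty. \]
\end{enumerate}
\end{theorem}

\begin{remark}
This contains the main theorem of \cite{CC23}. Indeed, (ii) gives $\sup_N \E[T_N^{-p}] < \infty$ and $\E[|T_N^{-1} - T^{-1}|^p] = 0$, and (iii) gives
\[ \lim_{N \to \infty} \E\bigg[ \sup_{t \in (0, (1 - \delta)T)} t^{p(k/2 + (d - \alpha)/4 + \ep)} \|\bA_N(t) - \bA(t)\|_{C^k}^p \bigg] = 0 \]
for all $\delta \in [0, 1)$ and $\ep \in (0, \ep_0]$. As $t \leq 1$, the limit then holds for every $\ep > 0$. The further hypothesis $\alpha > d/2$ of \cite{CC23}, which is a restriction when $d = 2$, is not needed. A common existence time and almost sure convergence also appear in \cite{CM24, CM26}, for mollifications of the fields studied there.
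\end{remark}

Let us describe the proof. We keep the strategy of \cite{CC23, CCHS24}, which is due to Bourgain \cite{Bou96} and to Da Prato and Debussche \cite{DD03}. The linear part $\bA^1$ of the solution and the quadratic part $\bA^2$ of its first Picard iterate are estimated probabilistically, and a contraction does the rest. The probabilistic estimates are the main work in \cite{CC23}, and three observations shorten them.

The first concerns the second moment of $\bA^2$, which is bounded by a sum over pairs of frequencies $m, n$. The heat kernel is positive, and a shift in frequency only multiplies it by a phase. Hence Assumption \ref{as:D} gives
\[ \sum_{n} e^{-t|m + n|^2} \, \E[|\xi(n)|^2] \leq C t^{-(d - \alpha)/2} \quad \text{uniformly in $m$}. \]
The double sum is estimated by using this inequality twice. This replaces the convolution estimates of \cite[Appendix D]{CC23}, where the condition $\alpha > d/2$ arises.

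The second is that cancellation is only needed near time $0$. The worst-case bound on the forcing $(\ptl_t - \Delta)\bA^2$ need not be integrable over $(0, t)$, but its integral over $(t/4, t)$ already has the size that we want for $\bA^2(t)$. An interior estimate for the heat equation therefore bounds $\bA^2$ and its gradient, uniformly in space and time, once we know the moments of $\bA^2(t, x)$ at each point. No moments of increments or derivatives are computed, and the entropy bounds and space-time chaining of \cite[Section 4 and Appendix A]{CC23} are not needed.

The third is that these estimates come with a power of $N$ at no extra cost. A single random variable then controls all the truncations, and the smooth solutions $\bA_N$ form a Cauchy sequence pathwise. So we never construct $\bA^1$ or $\bA^2$ for the distribution $\bA^0$ itself, and we need no continuous modifications, no existence theory for distributional data, and no uniform integrability.

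The main example is the $\lalg^d$-valued GFF, whose coordinates $\bA^{0, a}_j$ are independent centered Gaussian fields with covariance $G^2(x - y)$.

\begin{cor}\label{cor:gff}
The conclusions of Theorem \ref{thm:main} hold, with $\alpha = 2$, for the $\lalg^3$-valued GFF on $\torus^3$.
\end{cor}

\subsection{Additional notation}\label{section:notation}

We put $\kappa := d - \alpha \in (0, 4/3)$. Constants $C$ may depend on $G$, $d$, the constants in the assumptions, and exponents such as $p, \ep, \gamma$. They never depend on times, points, frequencies or truncation levels. We write $L^p$ and $C^r$ for the Lebesgue and H\"older spaces on $\torus^d$; for integer $r$, the latter consists of the $r$ times continuously differentiable functions.

The nonlinearity in \eqref{eq:ZDDS} is $X(A) := Q(A, A) + P(A, A, A)$, where
\[ Q(f, g)_i := \sum_j [f_j, 2\ptl_j g_i - \ptl_i g_j], \qquad P(f, g, h)_i := \sum_j [f_j, [g_j, h_i]]. \]
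We write $\cI F(t) := \int_0^t e^{(t - s)\Delta} F(s) \, ds$. From PDE theory we use only Duhamel's formula, the positivity of the heat kernel, and two standard bounds for the heat semigroup (see \cite[Chapter 15, Section 1]{Tay11}): for $t \in (0, 1]$,
\begin{align}
\|e^{t\Delta} f\|_{C^k} &\leq C t^{-k/2 - d/(2p)} \|f\|_{L^p}, && k \in \{0, 1\}, \ 1 \leq p \leq \infty, \label{eq:heat-Lp} \\
\|e^{t\Delta} f\|_{C^{r + u}} &\leq C t^{-u/2} \|f\|_{C^r}, && r, u \geq 0. \label{eq:heat-holder}
\end{align}

\subsection{Organization of the paper}

Section \ref{section:deterministic} contains the deterministic statements, among them the interior estimate. In Section \ref{section:outline} we state the bounds on the linear and nonlinear parts and deduce Theorem \ref{thm:main} and Corollary \ref{cor:gff}. Those bounds are proved in Section \ref{section:technical}. Appendix \ref{appendix:pde} carries out the contraction and regularity arguments.

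\section{Deterministic results}\label{section:deterministic}

We use the weighted spaces of \cite{CC23}, with negative exponents allowed.

\begin{definition}
For $f \in C^1$ and $t > 0$, let $|f|_t := \|f\|_{C^0} + t^{1/2} \|f\|_{C^1}$. For $\lambda \in \R$ and $T \in (0, 1]$, let $\cQ^\lambda_T$ be the Banach space of continuous maps $u : (0, T] \to C^1$ for which
\[ \|u\|_{\lambda, T} := \sup_{t \in (0, T]} t^\lambda |u(t)|_t \]
is finite. We abbreviate $\|u\|_\lambda := \|u\|_{\lambda, 1}$. These norms decrease as $\lambda$ increases.
\end{definition}

Directly from the definitions,
\begin{equation}\label{eq:multilinear}
\|Q(f, g)\|_{C^0} \leq C t^{-1/2} |f|_t |g|_t, \qquad \|P(f, g, h)\|_{C^0} \leq C |f|_t |g|_t |h|_t,
\end{equation}
and by \eqref{eq:heat-Lp},
\begin{equation}\label{eq:heat-scaled}
|e^{(t - s)\Delta} f|_t \leq C t^{1/2} (t - s)^{-1/2 - d/(2p)} \|f\|_{L^p}, \quad 0 \leq s < t \leq 1.
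\end{equation}

As in \cite{CCHS24}, we compare smooth initial data in a metric that records a quadratic term.

\begin{definition}\label{def:D}
The \emph{linear part} and the \emph{quadratic part} associated with a smooth $1$-form $A^0$ are
\[ A^1(t) := e^{t\Delta} A^0, \qquad A^2 := \cI Q(A^1, A^1). \]
For $\gamma > 0$ and smooth $1$-forms $A^0, \tilde{A}^0$, let
\[ D_\gamma(A^0, \tilde{A}^0) := \|A^1 - \tilde{A}^1\|_{\gamma} + \|A^2 - \tilde{A}^2\|_{2\gamma - 1/2}. \]
This is finite, because $\|A^1(t)\|_{C^1} = O(1)$ and $\|A^2(t)\|_{C^1} = O(t)$.
\end{definition}

The next theorem is the analogue, for smooth data, of the deterministic results of \cite{CC23, CCHS24}. It is proved in Appendix \ref{appendix:pde}.

\begin{theorem}\label{thm:deterministic}
For each $\gamma \in (0, 1/3)$ there is $c \in (0, 1]$ with the following property. Let $R \geq 1$ and $T := cR^{-12}$. If $A^0$ is smooth and $D_\gamma(A^0, 0) \leq R$, then \eqref{eq:ZDDS} has a solution $A$ on $[0, T]$ with $A(0) = A^0$, and no other solution on $[0, T)$ has this initial value. On $[0, T]$, the difference $A - A^1$ is the pointwise limit of the iterates of $B \mapsto \cI X(A^1 + B)$ started at $0$. If $\tilde{A}^0$ satisfies the same hypotheses, with solution $\tilde{A}$, then
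\begin{equation}\label{eq:lipschitz}
\|(A - A^1) - (\tilde{A} - \tilde{A}^1)\|_{2\gamma - 1/2, T} \leq 2 D_\gamma(A^0, \tilde{A}^0).
\end{equation}
\end{theorem}

\subsection{Useful lemmas}

The first lemma is the usual statement that mild solutions are smooth. Its proof is also in Appendix \ref{appendix:pde}.

\begin{lemma}\label{lemma:regularity}
Let $T \in (0, 1]$, and let $A : (0, T] \to C^1$ be continuous and satisfy
\begin{equation}\label{eq:mild}
A(t) = e^{(t - s)\Delta} A(s) + \int_s^t e^{(t - r)\Delta} X(A(r)) \, dr, \quad 0 < s < t \leq T.
\end{equation}
Then $A$ is a solution to \eqref{eq:ZDDS} on $(0, T]$. If moreover $A$ is bounded in $C^1$ and tends uniformly to a smooth $1$-form as $t \downarrow 0$, then it extends to a solution on $[0, T]$.
\end{lemma}

The second lemma is a weighted form of the classical interior estimate for the heat equation. It is our only tool for bounding random suprema over space and time. Trading a high moment for a supremum is a familiar use of Besov embeddings in stochastic PDE; here the equation also takes care of the time variable and the gradient.

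\begin{lemma}\label{lemma:interior}
Let $\lambda \in \R$ and $p \geq 1$. If $u \in C^\infty((0, 1] \times \torus^d, \lalg^d)$ and $F := (\ptl_t - \Delta) u$, then
\[ \|u\|_\lambda \leq C \int_0^1 s^{\lambda - 1 - d/(2p)} \|u(s)\|_{L^p} \, ds + C \sup_{t \in (0, 1]} t^{\lambda + 1} \|F(t)\|_{C^0}. \]
\end{lemma}

\begin{proof}
Let $t \in (0, 1]$ and $s \in [t/4, t/2]$. By Duhamel's formula,
\[ u(t) = e^{(t - s)\Delta} u(s) + \int_s^t e^{(t - r)\Delta} F(r) \, dr. \]
Apply \eqref{eq:heat-scaled} with exponent $p$ to the first term and with exponent $\infty$ to the second. This gives
\[ |u(t)|_t \leq C t^{-d/(2p)} \|u(s)\|_{L^p} + C t \sup_{r \in [t/4, t]} \|F(r)\|_{C^0}. \]
Now multiply by $t^\lambda$ and average over $s \in [t/4, t/2]$, noting that $r$, $s$ and $t$ are comparable.
\end{proof}

\section{Intermediate results and proof of Theorem \ref{thm:main}}\label{section:outline}

The hypotheses of Theorem \ref{thm:main} are in force in this section and the next.

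\subsection{Linear and nonlinear parts}\label{section:parts}

Let $\bA^1_N$ and $\bA^2_N$ be the linear and quadratic parts associated with $\bA^0_N$. We allow $N = -1$, for which all three vanish, so that bounds on differences include bounds on the terms themselves. Fix $\ep \in (0, \ep_0]$ and put
\begin{equation}\label{eq:exponents}
\gamma := \kappa/4 + \ep, \qquad \beta := 2\gamma - 1/2.
\end{equation}
Note that $0 < \gamma \leq 1/6 + \kappa/8 < 1/3$. The following two propositions are proved in Section \ref{section:technical}.

\begin{prop}\label{prop:linear}
For all $p \geq 1$ and $M > N \geq -1$,
\[ \E\big[\|\bA^1_M - \bA^1_N\|_\gamma^p\big] \leq C (N+2)^{-\ep p}. \]
\end{prop}

\begin{prop}\label{prop:nonlinear}
For all $p \geq 1$ and $M > N \geq -1$,
\[ \E\big[\|\bA^2_M - \bA^2_N\|_\beta^p\big] \leq C (N+2)^{-\ep p}. \]
\end{prop}

Since $p$ is arbitrary, these bounds can be summed over the truncation levels.

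\begin{cor}\label{cor:R}
All moments of the following random variable are finite:
\[ R_\ep := \sup_{M > N \geq -1} (N+2)^{\ep/2} D_{\kappa/4 + \ep}(\bA^0_M, \bA^0_N). \]
\end{cor}

\begin{proof}
Let $R'$ be the same supremum restricted to $M + 2 \leq 2(N+2)$. There are $N + 2$ such $M$ for each $N$, so the propositions give
\[ \E[(R')^p] \leq C \sum_{N \geq -1} (N+2)^{1 - \ep p/2} < \infty \quad \text{for } p > 4/\ep. \]
Any $M > N$ is reached from $N$ through the levels $N_j$ defined by $N_j + 2 = \min\{2^j (N+2), M+2\}$. Hence $R_\ep \leq R' \sum_{j \geq 0} 2^{-j\ep/2}$ by the triangle inequality.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:gff}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\gamma_0 := \kappa/4 + \ep_0 \in (0, 1/3)$, and take $c$ from Theorem \ref{thm:deterministic} with this exponent. Let $R := 1 + R_{\ep_0}$, so that $D_{\gamma_0}(\bA^0_N, 0) \leq R$ for every $N$. On the event $\{R < \infty\}$, set $T := T_N := cR^{-12}$. On the complement, which is null, set $T := 1$, $\bA := 0$ and $T_N := c(1 + D_{\gamma_0}(\bA^0_N, 0))^{-12}$. Corollary \ref{cor:R} gives (ii). In both cases, Theorem \ref{thm:deterministic} provides the solution $\bA_N$ on $[0, T_N]$, which we extend by $0$ to later times.

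Suppose that $R < \infty$, and let $\ep \in (0, \ep_0]$ and $M > N \geq 0$. Because $2\gamma_0 - 1/2 = \kappa/4 - 1/6$ is smaller than $\kappa/4 + \ep$, the bound \eqref{eq:lipschitz} yields
\begin{equation}\label{eq:cauchy}
\begin{split}
\|\bA_M - \bA_N\|_{\kappa/4 + \ep, T} &\leq \|\bA^1_M - \bA^1_N\|_{\kappa/4 + \ep} + 2 D_{\gamma_0}(\bA^0_M, \bA^0_N) \\
&\leq (R_\ep + 2 R_{\ep_0}) (N+2)^{-\ep/2}.
\end{split}
\end{equation}
Taking $\ep = \ep_0$, we see that $\bA_N$ converges in $\cQ^{\gamma_0}_T$. Let $\bA$ be the limit, again extended by $0$. The convergence holds in $C^1$, uniformly on compact subsets of $(0, T]$, so the identity \eqref{eq:mild} passes from $\bA_N$ to $\bA$. Lemma \ref{lemma:regularity} now gives (i). Letting $M \to \infty$ in \eqref{eq:cauchy} and applying Corollary \ref{cor:R} gives (iii).

Finally, the value at $(t, x)$ of each iterate in Theorem \ref{thm:deterministic} is a polynomial in finitely many of the $\xi(n)$. Hence $\bA_N(t, x)$ and $\bA(t, x)$ are measurable. So are all the suprema above, since by continuity they may be taken over countable sets.
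\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gff}]
We have $2 > 3 - 4/3$. Assumption \ref{as:A} holds because test functions have rapidly decaying Fourier coefficients. Assumptions \ref{as:C} and \ref{as:D} hold by definition, as $G^2$ is bounded below. In \ref{as:E}, the pairs $(Z_1, Z_3)$ and $(Z_2, Z_4)$ are independent, so we may take $C_{\mathrm{E}} = 1$. A real polynomial $W$ of degree at most two in jointly Gaussian variables satisfies $\p(|W| > u\|W\|_{L^2(\Omega)}) \leq e^{-u/C}$ for $u \geq 2$, with $C$ universal \cite[Theorem 6.7]{Jan97}. Together with a union bound over coordinates, this gives \ref{as:B}.
\end{proof}

\section{Technical proofs}\label{section:technical}

Let $q(n) := \E[|\xi(n)|^2]$. We begin with three lemmas that serve for both propositions. The orthogonality relation \eqref{eq:orthogonal} and its use with Assumption \ref{as:E} are as in \cite[Section 4]{CC23}, and so is the case $m = 0$ of \eqref{eq:shifted}.

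\begin{lemma}\label{lemma:spectrum}
For all $m, n \in \Z^d$ and all indices $a, b, j, k$,
\begin{equation}\label{eq:orthogonal}
\big|\E\big[\xi^a_j(m) \overline{\xi^b_k(n)}\big]\big| \leq \ind(m = n) \, q(n).
\end{equation}
For all $m \in \Z^d$ and $t \in (0, 1]$,
\begin{equation}\label{eq:shifted}
\sum_{n \in \Z^d} e^{-t|m + n|^2} q(n) \leq C t^{-\kappa/2}.
\end{equation}
\end{lemma}

\begin{proof}
By Assumption \ref{as:C}, the expectation in \eqref{eq:orthogonal} equals $\ind(m = n) \int \rho^{ab}_{jk} e_{-n}$. The Cauchy--Schwarz inequality then gives \eqref{eq:orthogonal}, and taking the trace gives $q(n) = \int \tau e_{-n}$.

The function $\Phi_t := \sum_n e^{-t|n|^2} e_{-n}$ is the heat kernel at time $t/(4\pi^2)$, so it is positive with integral $1$. The sum in \eqref{eq:shifted} equals $\int \tau \, e_m \Phi_t$. Since $|e_m| = 1$, Assumption \ref{as:D} bounds it by
\[ C_{\mathrm{D}} \int (G^\alpha + C_{\mathrm{D}}) \Phi_t = C_{\mathrm{D}} \sum_{n \neq 0} |n|^{-\alpha} e^{-t|n|^2} + C_{\mathrm{D}}^2. \]
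The last sum is at most $C \int_{\R^d} |y|^{-\alpha} e^{-t|y|^2/C} \, dy \leq C t^{-\kappa/2}$.
\end{proof}

\begin{lemma}\label{lemma:moments}
Let $p \geq 2$ and $a \neq b$. For finitely supported complex coefficients $w(n)$ and $w(m, n)$,
\begin{align}
\Big\| \sum_n w(n) \xi(n) \Big\|_{\Lp}^2 &\leq C \sum_n |w(n)|^2 q(n), \label{eq:linear-form} \\
\Big\| \sum_{m, n} w(m, n) \xi^a_j(m) \xi^b_k(n) \Big\|_{\Lp}^2 &\leq C \sum_{m, n} |w(m, n)|^2 q(m) q(n). \label{eq:quadratic-form}
\end{align}
\end{lemma}

\begin{proof}
The first sum is $(\bA^0, \phi)$ with $\phi = \sum_n w(n) e_{-n}$. For $N$ large, the second is
\[ \iint \bA^{0, a}_{N, j}(x) K(x, y) \bA^{0, b}_{N, k}(y) \, dx \, dy, \qquad K(x, y) := \sum_{m, n} w(m, n) e_{-m}(x) e_{-n}(y). \]
So Assumption \ref{as:B} applies to the real and imaginary parts of both sums. Integrating the tail bound shows that their $L^p(\Omega)$ norms are at most $C$ times their $L^2(\Omega)$ norms, and we may take $p = 2$.

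Now \eqref{eq:linear-form} follows from \eqref{eq:orthogonal}. For \eqref{eq:quadratic-form}, expand the square into a sum over $(m, n)$ and $(m', n')$. By Assumption \ref{as:E} and \eqref{eq:orthogonal}, only $(m', n') = (m, n)$ and $(m', n') = (n, m)$ contribute, and the total is at most
\[ C_{\mathrm{E}} \sum_{m, n} \big( |w(m, n)|^2 + |w(m, n) w(n, m)| \big) q(m) q(n) \leq 2 C_{\mathrm{E}} \sum_{m, n} |w(m, n)|^2 q(m) q(n). \qedhere \]
\end{proof}

\begin{lemma}\label{lemma:point-to-sup}
Let $\lambda \in \R$ and $p > d/\ep$. Let $u$ be a process on $(0, 1] \times \torus^d$ with smooth sample paths, and let $F := (\ptl_t - \Delta)u$. If $\|u(t, x)\|_{\Lp} \leq \Lambda t^{-\lambda + \ep/2}$ for all $t$ and $x$, then
\[ \big\| \|u\|_\lambda \big\|_{\Lp} \leq C \Lambda + C \Big\| \sup_{t \in (0, 1]} t^{\lambda + 1} \|F(t)\|_{C^0} \Big\|_{\Lp}. \]
\end{lemma}

\begin{proof}
By Fubini's theorem, $\|u(s)\|_{L^p}$ has $L^p(\Omega)$ norm at most $\Lambda s^{-\lambda + \ep/2}$. Apply Lemma \ref{lemma:interior} and Minkowski's inequality, and note that $\int_0^1 s^{-1 + \ep/2 - d/(2p)} \, ds < \infty$.
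\end{proof}

In the rest of this section, $M > N \geq -1$, and $\gamma, \beta$ are as in \eqref{eq:exponents}. By H\"older's inequality, it suffices to prove the two propositions for $p > d/\ep$. The decay in $N$ will come from the bound
\begin{equation}\label{eq:decay}
e^{-s(N+1)^2} \leq C s^{-\ep/2} (N+2)^{-\ep}, \quad s \in (0, 1].
\end{equation}
This is trivial for $N = -1$, and follows from $e^{-y} \leq y^{-\ep/2}$ otherwise.

\subsection{Linear part}

\begin{proof}[Proof of Proposition \ref{prop:linear}]
Let $u := \bA^1_M - \bA^1_N$. Then $u(t, x) = \sum_n w(n) \xi(n)$, where
\[ w(n) = \ind(N < |n|_\infty \leq M) \, e^{-4\pi^2 t|n|^2} e_n(x), \qquad |w(n)|^2 \leq e^{-2t(N+1)^2} e^{-t|n|^2}. \]
By \eqref{eq:linear-form}, \eqref{eq:shifted} and \eqref{eq:decay},
\[ \|u(t, x)\|_{\Lp} \leq C e^{-t(N+1)^2} t^{-\kappa/4} \leq C (N+2)^{-\ep} t^{-\gamma + \ep/2}. \]
Apply Lemma \ref{lemma:point-to-sup} with $\lambda = \gamma$ and $F = 0$.
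\end{proof}

\subsection{Nonlinear part}

\begin{proof}[Proof of Proposition \ref{prop:nonlinear}]
Let $u := \bA^2_M - \bA^2_N$. Then $u = \cI F$, where
\[ F := Q(\bA^1_M, \bA^1_M) - Q(\bA^1_N, \bA^1_N). \]
Fix $0 < s < t \leq 1$ and $x \in \torus^d$, and expand $F(s)$ in Fourier modes and in the basis $(S^a)$. Since $[S^a, S^a] = 0$, each coordinate of $(e^{(t - s)\Delta} F(s))(x)$ is a linear combination of sums $\sum_{m, n} w(m, n) \xi^a_j(m) \xi^b_k(n)$ with $a \neq b$. The coefficients of the combination depend only on $d$ and the basis, and
\[ w(m, n) = \ind\big(N < \max\{|m|_\infty, |n|_\infty\} \leq M\big) \, n_l \, e^{-4\pi^2((t - s)|m + n|^2 + sL)} e_{m + n}(x) \]
for some index $l$, where $L := |m|^2 + |n|^2$. We have $t|m + n|^2 \leq (t - s)|m + n|^2 + 2sL$ and $Le^{-sL} \leq s^{-1}$, and $L \geq (N+1)^2$ on the support of $w$. Therefore
\[ |w(m, n)|^2 \leq L e^{-4sL} e^{-t|m + n|^2} \leq s^{-1} e^{-2s(N+1)^2} e^{-s|m|^2} e^{-t|m + n|^2}. \]
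Sum first over $n$ and then over $m$, using \eqref{eq:shifted} both times:
\[ \sum_{m, n} |w(m, n)|^2 q(m) q(n) \leq C s^{-1} e^{-2s(N+1)^2} s^{-\kappa/2} t^{-\kappa/2}. \]
By \eqref{eq:quadratic-form}, \eqref{eq:decay} and Minkowski's inequality,
\[ \|u(t, x)\|_{\Lp} \leq C (N+2)^{-\ep} t^{-\kappa/4} \int_0^t s^{-1/2 - \kappa/4 - \ep/2} \, ds \leq C (N+2)^{-\ep} t^{-\beta + \ep/2}. \]
Here the integral converges because $\kappa/4 + \ep/2 < \gamma < 1/2$, and it produces the power $t^{-\beta + 3\ep/2}$.

The forcing needs no cancellation. Since $\beta + 1 = 2\gamma + 1/2$, the bilinearity of $Q$ and \eqref{eq:multilinear} give
\[ \sup_{t \in (0, 1]} t^{\beta + 1} \|F(t)\|_{C^0} \leq C \big( \|\bA^1_M\|_\gamma + \|\bA^1_N\|_\gamma \big) \|\bA^1_M - \bA^1_N\|_\gamma. \]
By the Cauchy--Schwarz inequality and Proposition \ref{prop:linear}, the right side has $L^p(\Omega)$ norm at most $C(N+2)^{-\ep}$. Apply Lemma \ref{lemma:point-to-sup} with $\lambda = \beta$.
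\end{proof}

\appendix

\section{Deterministic PDE proofs}\label{appendix:pde}

Both arguments below are of a classical type; compare \cite[Chapter 15]{Tay11} and \cite[Appendix C]{CC23}.

\begin{proof}[Proof of Lemma \ref{lemma:regularity}]
Let $J := (0, T]$ for the first assertion and $J := [0, T]$ for the second. In the second case, letting $s \downarrow 0$ shows that \eqref{eq:mild} also holds with $s = 0$.

Suppose that $A$ is bounded in $C^\ell$ on compact subsets of $J$, as it is for $\ell = 1$. Then $X(A)$ is bounded in $C^{\ell - 1}$ on such sets. Use \eqref{eq:mild} with $s = t/2$ in the first case and $s = 0$ in the second. By \eqref{eq:heat-holder}, the term $e^{(t - s)\Delta}A(s)$ is locally bounded in $C^{\ell + 1/2}$. So is the integral, by \eqref{eq:heat-holder} with $u = 3/2$, because $(t - r)^{-3/4}$ is integrable. By induction, $A$ is locally bounded on $J$ in every $C^\ell$.

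As $A$ is continuous into $C^0$, the Arzel\`a--Ascoli theorem shows that $A$, and hence $X(A)$, is continuous from $J$ into every $C^\ell$. We may thus differentiate \eqref{eq:mild} to get $\ptl_t A = \Delta A + X(A)$ in every $C^\ell$. Differentiating this equation repeatedly in $t$ shows that $A$ is smooth on $J \times \torus^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:deterministic}]
Let $F : (0, T] \to C^0$ be continuous and let $b < 1$. Integrating \eqref{eq:heat-scaled} with $p = \infty$ gives
\begin{equation}\label{eq:duhamel}
|\cI F(t)|_t \leq C t^{1 - b} \sup_{s \in (0, T]} s^b \|F(s)\|_{C^0}.
\end{equation}
When the supremum is finite, $\cI F$ is continuous from $(0, T]$ into $C^1$, by the substitution $s = t\theta$ and dominated convergence.

Put $\beta := 2\gamma - 1/2$. We have $\cI X(A^1 + B) = A^2 + \cI H(A^1, B)$, where
\[ H(Y, B) := Q(Y, B) + Q(B, Y + B) + P(Y + B, Y + B, Y + B). \]
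Let $\|Y\|_\gamma, \|\tilde{Y}\|_\gamma \leq R$ and $\|B\|_{\beta, T}, \|\tilde{B}\|_{\beta, T} \leq 2R$. In each quadratic term we measure one factor $B$ with exponent $\beta$. All other factors are measured with exponent $\gamma$, which is allowed since $\beta < \gamma$. As $1/2 + \beta + \gamma = 3\gamma$, multilinearity and \eqref{eq:multilinear} give
\[ t^{3\gamma} \|H(Y, B)(t) - H(\tilde{Y}, \tilde{B})(t)\|_{C^0} \leq C R^2 \big( \|Y - \tilde{Y}\|_\gamma + \|B - \tilde{B}\|_{\beta, T} \big). \]
Apply \eqref{eq:duhamel} with $b = 3\gamma < 1$. Since $\beta + 1 - 3\gamma = 1/2 - \gamma > 1/6$ and $R^2 T^{1/6} = c^{1/6}$, a small enough choice of $c$ yields
\begin{equation}\label{eq:contraction}
\|\cI H(Y, B) - \cI H(\tilde{Y}, \tilde{B})\|_{\beta, T} \leq \tfrac{1}{3} \big( \|Y - \tilde{Y}\|_\gamma + \|B - \tilde{B}\|_{\beta, T} \big).
\end{equation}
Taking $\tilde{Y} = \tilde{B} = 0$ shows that $B \mapsto A^2 + \cI H(A^1, B)$ maps the closed ball of radius $2R$ in $\cQ^\beta_T$ into itself. Taking $\tilde{Y} = Y$ shows that it is a contraction there. Its iterates from $0$ converge to a fixed point $B$, and we set $A := A^1 + B$. If $\tilde{B}$ is the fixed point for $\tilde{A}^0$, then \eqref{eq:contraction} gives
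\[ \|B - \tilde{B}\|_{\beta, T} \leq D_\gamma(A^0, \tilde{A}^0) + \tfrac{1}{3} \|B - \tilde{B}\|_{\beta, T}, \]
which implies \eqref{eq:lipschitz}.

Next we show that $A$ is smooth up to time $0$, with implicit constants that may depend on $A^0$. We have $B = \cI X(A)$, so \eqref{eq:mild} holds by the semigroup property. Since $Q(A^1, A^1)$ is bounded, $\|X(A(t))\|_{C^0} = O(t^{-3\gamma})$, and \eqref{eq:duhamel} gives $|A(t)|_t = O(1)$. Then $\|X(A(t))\|_{C^0} = O(t^{-1/2})$ by \eqref{eq:multilinear}, and \eqref{eq:duhamel} gives $|B(t)|_t = O(t^{1/2})$. Thus $A$ is bounded in $C^1$ and tends uniformly to $A^0$. By Lemma \ref{lemma:regularity}, it is a solution on $[0, T]$.

Finally, let $V$ be the difference of two solutions on $[0, T)$ with the same initial value. On each compact time interval, $|(\ptl_t - \Delta)V| \leq \Lambda(|V| + |\nabla V|)$ for some $\Lambda < \infty$. Pairing with $V$ and integrating by parts gives $\frac{d}{dt} \|V\|_{L^2}^2 \leq (2\Lambda + \Lambda^2) \|V\|_{L^2}^2$, so $V = 0$ by Gr\"onwall's inequality.
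\end{proof}

\end{document}
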